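\documentclass{article}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\ran}{\mathcal{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\hF}{\widehat F_r}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setlist[enumerate]{label=(\roman*)}

\begin{document}
\title{Breaking the quadratic rank barrier in\\ nuclear norm regularized optimization}
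\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the rank $r$ that a low-rank method needs in order to solve a nuclear norm regularized problem whose loss has condition number $\kappa$ and whose solution has rank at most $k$. For the Burer-Monteiro factorization, the known sharp condition for the absence of spurious second-order stationary points is $r/k>((\kappa-1)/2)^2$. We show that one exact penalty on the $r\times r$ Gram matrix of the factors replaces this threshold by its square root: the landscape is benign as soon as $r/k>(\kappa-1)/2$, even under restricted isometry assumptions only. The new threshold is sharp, and no other penalty can lower it by more than a factor $2\kappa/(\kappa-1)$. For strongly convex losses, we then determine the exact threshold over \emph{all} algorithms that evaluate the loss only at matrices of rank at most $r$. The choice $r=k$ suffices when $\kappa<3+2\sqrt2$, and beyond that the critical ratio is $r/k=(\kappa+1)^4/(16\kappa(\kappa-1)^2)$. Above this ratio a proximal method converges linearly at a dimension-free rate. Below it every algorithm needs $\exp(\Omega(k^2))$ evaluations.
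\end{abstract}

\section{Introduction}
Many estimation tasks in statistics, learning and signal processing ask for a matrix of low rank. A standard model for them is
\begin{equation}\label{prob}
\min_{X\in\R^{m\times n}} f(X):=h(X)+\lambda\|X\|_*,
\end{equation}
where $h\in C^2(\R^{m\times n})$, $\lambda>0$, $m\le n$, and $\|\cdot\|_*$ is the nuclear norm. At large scale one prefers to handle only matrices of some small rank $r$. The most common way to do so is the Burer-Monteiro factorization \cite{BM}, which minimizes
\begin{equation}\label{bm}
F_r(U,V):=h(UV^\top)+\frac\lambda2\big(\|U\|_F^2+\|V\|_F^2\big),\qquad U\in\R^{m\times r},\ V\in\R^{n\times r}.
\end{equation}

The rank needed by \eqref{bm} is now understood. Suppose that \eqref{prob} has a solution of rank $k\le r$, that $m\ge r+k$, and that $h$ has (restricted) condition number $\kappa$. Ouyang, Pong and Yue \cite{OPY} call $f$ \emph{$r$-factorizable} if all second-order stationary points of $F_r$ give global minimizers of $f$. They proved that this holds for every such $h$ if and only if
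\begin{equation}\label{old}
\frac rk>\Big(\frac{\kappa-1}2\Big)^2.
\end{equation}
The same threshold was found earlier by Zhang \cite{Z24,Z25} for positive semidefinite problems. McRae and Zhang \cite{MZ} extended it to noisy recovery, and asked whether low-rank approaches are fundamentally weaker than convex programming. Condition \eqref{old} is demanding: at $\kappa=101$ it asks for $r>2500k$. Since it is sharp, any improvement has to come from changing the method. This leads to the question of this paper.
\begin{center}
\fbox{\begin{minipage}{0.84\textwidth}
\emph{Is the quadratic dependence on $\kappa$ inherent in working at low rank? If not, what rank does a factorized model need, and what rank does an arbitrary algorithm need?}
\end{minipage}}
\end{center}
To make the last part precise, we use the following notion.
\begin{defn}[Rank-$r$ method]
A rank-$r$ method is a possibly randomized algorithm that accesses $h$ only through queries. In each query it chooses a matrix $X$ with $\rank(X)\le r$ and receives $h(X)$, $\nabla h(X)$ and $\nabla^2h(X)$. Its memory, its other computations and the rank of its output are unrestricted.
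\end{defn}
This covers local search on \eqref{bm} with any additional penalty, Riemannian methods, iterative thresholding and greedy methods, as long as their iterates have rank at most $r$.

A related line of work concerns rank-constrained or sparsity-constrained minimization, where the goal is to match the best objective value at rank or sparsity $k$. Liu and Barber \cite{LB} showed that suitable thresholding iterations achieve this with $r$ of order $\kappa k$, and that no thresholding operator does better. Axiotis and Sviridenko \cite{AS} obtained a linear dependence on $\kappa$ by adapting a regularizer during the run. Lin, Mirrokni and Woodruff \cite{LMW} ruled out a dependence $\kappa^{1-\epsilon}$ for sparse least squares under a small-set expansion hypothesis. These results do not give a fixed factorized objective with a benign landscape. Nor do they determine the rank needed for \eqref{prob}, where the low-rank target is a minimizer over all matrices.

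We work with the function classes of \cite{OPY}, except that $k$ need only be an upper bound on the solution rank. Throughout, $1\le k\le r\le m$, $0<\mu\le L$ and $\kappa:=L/\mu$.
\begin{defn}
The class $\fS(L,\mu,r,k)$ consists of the $h\in C^2(\R^{m\times n})$ for which $f$ has a global minimizer $X^*$ with $\rank(X^*)\le k$, and
\begin{equation}\label{rip}
\mu\|H\|_F^2\le\nabla^2h(X)[H,H]\le L\|H\|_F^2\qquad\text{whenever }\rank(X),\rank(H)\le r+k.
\end{equation}
The subclass in which these bounds hold for all $X$ and $H$ is denoted by $\fS(L,\mu,k)$.
\end{defn}
When $\mu=1-\delta$ and $L=1+\delta$, \eqref{rip} is the restricted isometry property (RIP) with constant $\delta$.

We now describe the penalty. For a nonnegative vector $z$, let
\begin{equation}\label{phi}
\varphi(z):=\max_{x\ge0}\Big\{\sum_i\big[x^2-(x-z_i)_+^2\big]-kx^2\Big\}.
\end{equation}
For a matrix, $\varphi$ is applied to its singular values. The function $\varphi$ is nonnegative and vanishes on matrices of rank at most $k$. The penalized factorization is
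\begin{equation}\label{pen}
\hF(U,V):=F_r(U,V)+\frac c2\,\varphi\Big(\frac{U^\top U+V^\top V}2\Big),\qquad c:=\frac{2L\mu}{L+\mu}.
\end{equation}
The penalty introduces no bias: $\hF\ge f(X^*)$, with equality at a balanced factorization of $X^*$. Its value and gradient cost one eigendecomposition of the $r\times r$ Gram matrix.

The function $\hF$ has a locally Lipschitz gradient but need not be $C^2$. We therefore call $W=(U,V)$ a \emph{second-order stationary point} if $\nabla\hF(W)=0$ and
\[
\limsup_{t\to0}\ t^{-2}\big(\hF(W+t\Delta)-\hF(W)\big)\ge0\qquad\text{for every direction }\Delta.
\]
For $C^2$ functions this is the usual notion, and every local minimizer satisfies it. Our first main result is the following.

\begin{thm}\label{thm1}
\begin{enumerate}
\item If $r/k>(\kappa-1)/2$, then for every $h\in\fS(L,\mu,r,k)$, every second-order stationary point $(U,V)$ of $\hF$ satisfies $UV^\top=X^*$.
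\item If $r/k<(\kappa-1)/2$ and $m\ge r+k$, then for some $h\in\fS(L,\mu,k)$, the function $\hF$ has a local minimizer $(U,V)$ such that $UV^\top$ does not minimize $f$.
\item If $r/k<(\kappa-1)^2/(4\kappa)$ and $m\ge r+k$, then the conclusion of \emph{(ii)} holds with $\hF$ replaced by $h(UV^\top)+R(U,V)$, for any given continuous coercive function $R$.
\end{enumerate}
\end{thm}
Thus the threshold \eqref{old} drops to its square root, and the best possible penalty is better than ours by a factor of at most $2\kappa/(\kappa-1)$. In terms of the RIP constant, the sharp condition $\delta<1/(1+\sqrt{k/r})$ of \cite{OPY,MZ,Z25} becomes $\delta<1/(1+k/r)$. The result is also stable under noise.

\begin{coro}\label{cor}
Let $0\le\delta_0<\delta<r/(r+k)$. Let $h\in C^2(\R^{m\times n})$ satisfy \eqref{rip} with bounds $1-\delta_0$ and $1+\delta_0$, and take $c=1-\delta^2$ in \eqref{pen}. Then for every matrix $X^*$ of rank at most $k$, every second-order stationary point of $\hF$ satisfies
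\[
\|UV^\top-X^*\|_F\le\frac{\sqrt{r+k}}{\delta-\delta_0}\ \min_{G^*\in\partial\|X^*\|_*}\|\nabla h(X^*)+\lambda G^*\|_2 .
\]
\end{coro}
For the matrix LASSO with measurement operator $\mathcal A$ and noise $\xi$, the minimum is at most $\lambda+\|\mathcal A^*\xi\|_2$. For bounded $r/k$ this is the error rate of \cite{MZ}, now under the weaker RIP condition.

Our second main result gives the exact limit of all rank-$r$ methods for strongly convex losses. Put
\[
\vartheta:=\frac{(\kappa-1)^2}{4\kappa},\qquad \Gamma(\rho):=\big(\sqrt\rho+\sqrt{\rho-1}\big)^2\quad(\rho\ge1).
\]
\begin{thm}\label{thm2}
\begin{enumerate}
\item Suppose that $\vartheta<\Gamma(r/k)$, and choose $\gamma\in(0,1/6]$ with $\vartheta\le(1-3\gamma)\Gamma(r/k)$. The rank-$r$ method \eqref{alg}, which uses one gradient and one proximal step per iteration, satisfies
\[
\|X_t-X^*\|_F^2\le4\Big(1-\frac{\gamma^2}{8\kappa}\Big)^t\|X^*\|_F^2\qquad\text{for all }h\in\fS(L,\mu,k)\text{ and }t\ge0.
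\]
\item Suppose that $\rho\ge1$ and $\vartheta>\Gamma(\rho)$. There are $\eta>0$ and $k_0$, depending only on $\rho$ and $\kappa$, with the following property. Let $k\ge k_0$, $r\le\rho k$ and $m\ge2\rho k$. For every rank-$r$ method that makes at most $\exp(\eta k^2)$ queries, there is $h\in\fS(L,\mu,k)$ on which its output $\widehat X$ satisfies $\|\widehat X-X^*\|_F\ge\eta\|X^*\|_F$ with probability at least $1/2$.
\end{enumerate}
\end{thm}
In particular, rank $r=k$ suffices when $\kappa<3+2\sqrt2$, although $F_k$ can have spurious second-order stationary points from $\kappa=3$ on. For larger $\kappa$, the critical ratio is the solution of $\Gamma(\rho)=\vartheta$, which is asymptotic to $\kappa/16$. The thresholds for $\kappa\ge 3+2\sqrt2$ compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
\hline
 & critical ratio $r/k$ & value at $\kappa=101$\\ \hline
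Factorization \eqref{bm}, by \cite{OPY} & $(\kappa-1)^2/4$ & $2500$\\
Penalized factorization \eqref{pen} & $(\kappa-1)/2$ & $50$\\
Any penalized factorization & at least $(\kappa-1)^2/(4\kappa)$ & at least $24.7$\\
Best rank-$r$ method on $\fS(L,\mu,k)$ & $(\kappa+1)^4/(16\kappa(\kappa-1)^2)$ & about $6.7$\\ \hline
\end{tabular}
\end{center}

Let us state the scope of these results. The penalty and the algorithm use $k$, $L$ and $\mu$, as does any choice of $r$ based on \eqref{old}. Theorem~\ref{thm2}(i) uses the global Hessian bounds, and its algorithm stores one auxiliary matrix whose rank may exceed $r$. The hard losses in Theorem~\ref{thm2}(ii) are not quadratic, and cannot be, since one query reveals a quadratic. We do not treat equality in the thresholds, and we do not identify the best penalty within the factor $2\kappa/(\kappa-1)$.

\subsection{Why the quadratic dependence disappears, and the proof techniques}
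Let $X=UV^\top$ come from a second-order stationary point of $F_r$. The singular values of $\nabla h(X)$ then equal $\lambda$ along the singular directions of $X$, and exceed $\lambda$ by at most $L\sigma_r(X)$ elsewhere \cite{OPY}; see also \cite{HLB}. We repeat this analysis for $\hF$. The penalty forces an excess $c(\nu-\sigma_i(X))_+$ along the $i$th singular direction of $X$, for a level $\nu\ge(r/k)\sigma_r(X)$. A spurious point must therefore have a large gradient in many directions at once, and for large $r/k$ the condition number does not allow this. We turn this observation into one scalar inequality in Proposition~\ref{core}.

The function $\varphi$ is not new. The sum $\|\cdot\|_F^2+\varphi$ is the squared spectral $k$-support norm \cite{AFS,MPS}, and it appears as a convex envelope in \cite{LO,GRG}. Related penalties were studied under RIP assumptions in \cite{CGO} and in factorized form in \cite{VIO}. What is new here is the effect of $\varphi$ on the rank threshold.

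The algorithm of Theorem~\ref{thm2} is a proximal gradient method with the same penalty, except that the gradient is evaluated at the best rank-$r$ approximation of the iterate. The penalty pays for the truncation error, at the exact rate $\Gamma(r/k)$. For the lower bounds, we start from a quadratic loss and plant a rank-$k$ minimizer away from the points that the method sees. Hiding a solution by concentration of measure is a classical idea \cite{NY,FMV}, and matrices with flat spectrum are also the extremal examples in \cite{CZ,LB}. To plant the minimizer with no loss in the condition number, we use Wells' extension theorem \cite{Wells}.

Section~\ref{s2} collects notation and preliminary results. Section~\ref{s3} describes the stationary points of $\hF$. Theorem~\ref{thm1} and Corollary~\ref{cor} are proved in Section~\ref{s4}, and Theorem~\ref{thm2} in Section~\ref{s5}.

\section{Notation and preliminaries}\label{s2}
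From now on $\|\cdot\|$ denotes the Euclidean or Frobenius norm, $\|\cdot\|_2$ the spectral norm, and $\ran(\cdot)$ the range. For a symmetric matrix, $(\cdot)_+$ acts on the eigenvalues. Matrices of order $N\le m$ are regarded as elements of $\R^{m\times n}$ by padding with zeros, and $J_N$ is the padded identity.

After dividing $f$ by $(L+\mu)/2$, we may and do assume that $\mu=1-\delta$ and $L=1+\delta$ with $\delta\in[0,1)$. We write
\begin{equation}\label{norm}
\beta:=1-\delta^2,\qquad \chi:=\frac{\kappa-1}2=\frac\delta{1-\delta},\qquad\text{so that}\qquad c=\beta=\frac1{1+\vartheta},\quad L-\beta=\beta\chi.
\end{equation}

The first lemma lists the properties of the penalty. Its proof is in Appendix~\ref{app}.
\begin{lemma}\label{lphi}
Let $z_1\ge\dots\ge z_d\ge0$ with $d\ge k$, put $z_{d+1}:=0$, and define
\[
\nu=\nu(z):=\min_{0\le i<k}\ \frac1{k-i}\sum_{l>i}z_l.
\]
\begin{enumerate}
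\item We have $z_k\le\nu$ and $\sum_i\min\{z_i,\nu\}=k\nu$, and $\nu$ is the largest maximizer in \eqref{phi}. If $z_{k+1}>0$, it is the only maximizer. If $z_{k+1}=0$, then $\nu=z_k$ and $\varphi(z)=0$.
\item $\varphi(z)=\sum_iz_i(\nu-z_i)_+$ and $\|z\|^2+\varphi(z)=k\nu^2+\sum_i(z_i^2-\nu^2)_+$.
\item $\varphi(z)\ge\nu\sum_{i>k}z_i$ and $\varphi(z)\ge\Gamma(r/k)\sum_{i>r}z_i^2$.
\item The function $\Phi(Z):=\|Z\|^2+\varphi(Z)$ is convex on $\R^{m\times n}$.
\end{enumerate}
\end{lemma}

The next lemma is a standard consequence of two-sided Hessian bounds.
\begin{lemma}\label{lsec}
Suppose that the bounds in \eqref{rip} hold for all $X,H$ in a linear subspace $\mathcal S$. Then for all $X,X^*,Y\in\mathcal S$,
\begin{align*}
\ip{\nabla h(X)-\nabla h(X^*)}{Y-X^*}&\ge\ip{X-X^*}{Y-X^*}-\delta\|X-X^*\|\,\|Y-X^*\|\\
&\ge\tfrac12\big(\beta\|X-X^*\|^2-\|Y-X\|^2\big).
\end{align*}
\end{lemma}
\begin{proof}
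On $\mathcal S$, the average of $\nabla^2h$ over the segment $[X^*,X]$ differs from the inner product by a symmetric bilinear form of norm at most $\delta$. This gives the first inequality. The second follows from $2\delta ab\le\delta^2a^2+b^2$.
\end{proof}

Bold letters denote symmetric matrices of order $m+n$. Let $\pi(\bB)\in\R^{m\times n}$ be twice the upper right block of $\bB$. With $\mathbf E=\mathrm{Diag}(I_m,-I_n)$, we have $\ip{\pi(\bA)}{\pi(\bB)}=\ip\bA\bB-\ip{\mathbf E\bA\mathbf E}\bB$. Hence
\begin{equation}\label{lift}
\ip{\pi(\bA)}{\pi(\bB)}\le\ip\bA\bB\quad\text{and}\quad\|\pi(\bB)\|_*\le\tr(\bB)\qquad\text{for }\bA,\bB\succeq0,
\end{equation}
where the second inequality follows by decomposing $\bB$ into rank-one terms.

Our counterexamples are built with the following extension lemma.
\begin{lemma}\label{lext}
Let $E_0,E_1\subseteq\R^{m\times n}$ and $\epsilon>0$. Let $\psi_0,\psi_1$ be polynomials of degree at most two whose Hessians have operator norm at most $1$. Suppose that
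\begin{equation}\label{wells}
\Big|\psi_1(Y')-\psi_0(Y)-\tfrac12\ip{\nabla\psi_1(Y')+\nabla\psi_0(Y)}{Y'-Y}\Big|\le\tfrac14\Big(\|Y'-Y\|^2-\|\nabla\psi_1(Y')-\nabla\psi_0(Y)\|^2\Big)
\end{equation}
whenever $\mathrm{dist}(Y,E_0)\le\epsilon$ and $\mathrm{dist}(Y',E_1)\le\epsilon$. Then there is $\psi\in C^\infty(\R^{m\times n})$ with $-I\preceq\nabla^2\psi\preceq I$ such that $\psi=\psi_0$ near $E_0$ and $\nabla\psi=\nabla\psi_1$ near $E_1$.
\end{lemma}
\begin{proof}
Wells' theorem \cite{Wells} (see also \cite{ALM}) states that values and gradients prescribed on a closed subset of a Hilbert space extend to a function with $1$-Lipschitz gradient, provided that every pair of points satisfies inequality \eqref{wells} for the prescribed data. Prescribe $\psi_i$ and $\nabla\psi_i$ on the closed $\epsilon$-neighborhood of $E_i$. For two points of the same neighborhood, the left side vanishes and the right side is nonnegative, so the theorem applies.

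Convolve the extension with a radial mollifier of radius $\epsilon/2$. This preserves the Lipschitz bound and changes a quadratic polynomial only by a constant. Subtracting the constant that belongs to $\psi_0$ gives $\psi$.
\end{proof}

\section{First- and second-order stationary points of $\hF$}\label{s3}
In this section we extract the spectral information carried by a stationary point. Given $(U,V)$, we write
\[
W=\begin{bmatrix}U\\V\end{bmatrix},\quad G=\frac{W^\top W}2,\quad \bZ=\frac{WW^\top}2,\quad X=UV^\top=\pi(\bZ),\quad
\bS=-\begin{bmatrix}\lambda I&\nabla h(X)\\\nabla h(X)^\top&\lambda I\end{bmatrix}.
\]
Let $z_1\ge\dots\ge z_r$ be the eigenvalues of $G$, which are also the $r$ largest eigenvalues of $\bZ$. Let $\nu=\nu(z)$, let $\Pi$ be the orthogonal projector onto $\ran(\bZ)$, and let $\Pi^\perp=I-\Pi$. Note that
\begin{equation}\label{Sid}
\ip\bS\bB=-\ip{\nabla h(X)}{\pi(\bB)}-\lambda\tr(\bB)\qquad\text{for all symmetric }\bB.
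\end{equation}

\begin{prop}[First-order stationarity]\label{first}
The function $\hF$ has the locally Lipschitz gradient $\nabla\hF(W)=-\bS W+\beta(\nu I-\bZ)_+W$. At a stationary point,
\begin{equation}\label{foc}
\bS\Pi=\beta(\nu I-\bZ)_+\Pi,
\end{equation}
and the nonzero singular values of $X$ are the nonzero $z_i$.
\end{prop}
\begin{proof}
By \eqref{phi}, $\varphi(G)$ is the maximum over $x\ge0$ of $(r-k)x^2-\|(xI-G)_+\|^2$. This expression is continuously differentiable in $W$, with gradient $2W(xI-G)_+$. By Lemma~\ref{lphi}(i), all maximizers give the same gradient. Indeed, either the maximizer is unique, or $\rank(G)\le k$ and $x\le z_k$, in which case the gradient is zero. Danskin's theorem now shows that $\varphi(G)$ has gradient $2W(\nu I-G)_+=2(\nu I-\bZ)_+W$. It is locally Lipschitz because $\nu$ is a Lipschitz function of $G$. Since $\nabla F_r(W)=-\bS W$, the gradient formula and \eqref{foc} follow.

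Let $\mathcal P$ be the span of the eigenvectors of $\bS+\lambda I$ with positive eigenvalues. If $-\nabla h(X)=Q_1\Sigma Q_2^\top$ is a compact singular value decomposition, then $\mathcal P$ consists of the vectors $(Q_1y;Q_2y)$. Consequently,
\begin{equation}\label{half}
\ip{a_1}{b_1}=\ip{a_2}{b_2}=\tfrac12\ip ab\qquad\text{for all }a=(a_1;a_2)\text{ and }b=(b_1;b_2)\text{ in }\mathcal P.
\end{equation}
Since $\lambda>0$, \eqref{foc} gives $\ran(\bZ)\subseteq\mathcal P$. By \eqref{half}, applying $\pi$ to an eigendecomposition of $\bZ$ yields a singular value decomposition of $X$ with singular values $z_i$.
\end{proof}

By \eqref{foc}, $\bS$ commutes with $\Pi$. The second-order condition bounds $\bS$ on the complement of $\ran(\bZ)$. The test direction is the one used in \cite{HLB,OPY}.
\begin{prop}[Second-order stationarity]\label{second}
Suppose that \eqref{rip} holds. At a second-order stationary point of $\hF$,
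\begin{equation}\label{soc}
\Pi^\perp\bS\Pi^\perp\preceq\beta(\nu+\chi z_r)\,\Pi^\perp.
\end{equation}
\end{prop}
\begin{proof}
Let $u\perp\ran(\bZ)$ be a unit eigenvector of $\bS$ with eigenvalue $\theta>0$, so that $u\in\mathcal P$. Let $q$ be a unit eigenvector of $G$ for $z_r$, and put $a=Wq$. Then $a\in\mathcal P$, $a\perp u$ and $\|a\|^2=2z_r$. Along $W+tuq^\top$ we have
\[
\bZ(t)=\bZ+\tfrac t2(ua^\top+au^\top)+\tfrac{t^2}2uu^\top,\qquad G(t)=G+\tfrac{t^2}2qq^\top.
\]
The first-order change of $X$ is $H=u_1a_2^\top+a_1u_2^\top$. It has rank at most $2$, and $\|H\|^2=z_r$ by \eqref{half}. By \eqref{Sid}, the change of $F_r$ is
\[
-\ip\bS{\bZ(t)-\bZ}+\tfrac{t^2}2\nabla^2h(X)[H,H]+o(t^2)\le\tfrac{t^2}2(-\theta+Lz_r)+o(t^2).
\]
Let $\nu_t$ be the value of $\nu$ for $G(t)$. Using $x=\nu_t$ in \eqref{phi} for both $G(t)$ and $G$ gives
\[
\varphi(G(t))-\varphi(G)\le(\nu_t-z_r)_+^2-(\nu_t-z_r-t^2/2)_+^2\le t^2(\nu_t-z_r)_+.
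\]
Since $\nu_t\to\nu\ge z_r$, second-order stationarity yields $\theta\le Lz_r+\beta(\nu-z_r)$. By \eqref{norm}, the right side equals $\beta(\nu+\chi z_r)$.
\end{proof}

\section{Characterization of factorizability for the penalized model}\label{s4}
Throughout this section, $\rho:=r/k$. We first show that \eqref{foc} and \eqref{soc} leave no room for a spurious point when $\rho>\chi$. This step involves only linear algebra.

\begin{prop}\label{core}
Let $\rho>\chi$. Let $\bZ,\bX\succeq0$ have ranks at most $r$ and $k$, respectively, and define $z$, $\nu$ and $\Pi$ from $\bZ$ as in Section~\ref{s3}. Let $\bS$ be a symmetric matrix satisfying \eqref{foc} and \eqref{soc}. Suppose that
\begin{equation}\label{basic}
\beta\|\bX-\bZ\|^2\le2\ip\bS{\bX-\bZ-\bB}+\|\bB\|^2
\end{equation}
for all $\bB\succeq0$ with $\ran(\bB)\subseteq\ran(\bX)+\ran(\bZ)$. Then $\bX=\bZ$.
\end{prop}
\begin{proof}
If $\nu=0$, then $z_r=0$, $\bS\preceq0$ and $\bS\bZ=0$. The claim then follows from \eqref{basic} with $\bB=0$. Assume from now on that $\nu>0$, and put
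\[
j=\rank(\bZ),\quad y=\nu+\chi z_r,\quad \bS_0=\beta(\nu I-\bZ)_+\Pi,\quad\bA=\Pi^\perp\bX\Pi^\perp,\quad s=\sum_{i\le j}(\nu-z_i)_+^2.
\]
Then $\|\bS_0\|^2=\beta^2s$. Moreover, $\ip{\bS}{\bZ}=\beta\varphi(z)$ by Lemma~\ref{lphi}(ii), and $\ip\bS\bA\le\beta y\,\tr(\bA)$ by \eqref{soc}. Taking $\bB=\bS_0+\beta\bA$ in \eqref{basic} and dividing by $\beta$, we obtain
\begin{equation}\label{c1}
\|\bX-\bZ\|^2\le\tfrac2\beta\ip{\bS_0}\bX-2\varphi(z)-\beta s+2\delta^2y\,\tr(\bA)+\beta\|\bA\|^2.
\end{equation}

We next eliminate $\bX$. Write $\bX=\sum_{l=1}^kt_lu_lu_l^\top$ with orthonormal $u_l$, and let $(e_i)$ be an ordered orthonormal eigenbasis of $\bZ$. Put $w_{li}=\ip{u_l}{e_i}^2$ and $w_i=\sum_lw_{li}$. Then $0\le w_i\le1$ and $\sum_iw_i=k$. Let $w=\sum_{i>j}w_i\in[0,k]$. Since $\|\bA\|\le\|\Pi^\perp\bX\|$, rearranging \eqref{c1} gives
\begin{align*}
\|z\|^2+2\varphi(z)+\beta s
&\le\sum_l\sum_{i\le j}w_{li}\big(2\max\{z_i,\nu\}\,t_l-t_l^2\big)+\delta^2\sum_l\sum_{i>j}w_{li}\big(2yt_l-t_l^2\big)\\
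&\le\sum_{i\le j}w_i\max\{z_i,\nu\}^2+\delta^2y^2w\\
&\le(k-w)\nu^2+\sum_i(z_i^2-\nu^2)_++\delta^2y^2w.
\end{align*}
By Lemma~\ref{lphi}(ii), this says that
\begin{equation}\label{star}
\varphi(z)+\beta s\le w\,(\delta^2y^2-\nu^2).
\end{equation}

If $\delta y<\nu$, then \eqref{star} forces $w=s=0$. Hence $\bA=\bS_0=0$, and \eqref{c1} gives $\bX=\bZ$.

It remains to exclude the case $\delta y\ge\nu$. In that case $\delta>0$ and $z_r>0$, so $j=r$. By Lemma~\ref{lphi}(i), $k\nu\ge rz_r$, so $\zeta:=z_r/\nu$ lies in $(0,1/\rho]$. We have $s=(r-k)\nu^2-\varphi(z)$ by \eqref{phi}, and $\varphi(z)\ge(r-k)\nu z_r$ by Lemma~\ref{lphi}(iii). Thus the left side of \eqref{star} is at least $(r-k)\nu^2(\beta+\delta^2\zeta)$. Using $w\le k$ and dividing by $k\nu^2$, we get
\[
g(\zeta):=\delta^2(1+\chi\zeta)^2-1-(\rho-1)(\beta+\delta^2\zeta)\ge0.
\]
The function $g$ is convex, and $g(0)=-\rho\beta<0$. The quantity $(\rho-1)(\beta+\delta^2/\rho)$ is increasing in $\rho>0$ and equals $4\delta^2-1$ at $\rho=\chi$. Since $\rho>\chi$, it follows that
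\[
g(1/\rho)<4\delta^2-1-(4\delta^2-1)=0.
\]
Hence $g<0$ on $[0,1/\rho]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(i)]
Consider a second-order stationary point, with the notation of Section~\ref{s3}. Let $X^*=Q_1\Sigma Q_2^\top$ be a compact singular value decomposition, and put
\[
\bX=\frac12\begin{bmatrix}Q_1\\Q_2\end{bmatrix}\Sigma\begin{bmatrix}Q_1\\Q_2\end{bmatrix}^\top.
\]
Then $\pi(\bX)=X^*$, $\tr(\bX)=\|X^*\|_*$ and $\|\bX\|=\|X^*\|$. By Propositions~\ref{first}, \ref{second} and~\ref{core}, it suffices to verify \eqref{basic}.

Let $\bB$ be as in \eqref{basic}, and put $Y=\pi(\bZ+\bB)$. The symmetric matrices with range in $\ran(\bX)+\ran(\bZ)$ are mapped by $\pi$ onto a linear space of matrices of rank at most $r+k$. This space contains $X$, $X^*$ and $Y$. Since $\nabla h(X^*)=-\lambda G^*$ for some $G^*\in\partial\|X^*\|_*$, Lemma~\ref{lsec} gives
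\begin{equation}\label{use}
\beta\|X-X^*\|^2-\|\pi(\bB)\|^2\le2\ip{\nabla h(X)+\lambda G^*}{Y-X^*}.
\end{equation}
By \eqref{lift}, $\ip{G^*}{Y-X^*}\le\|Y\|_*-\|X^*\|_*\le\tr(\bZ+\bB-\bX)$. In view of \eqref{Sid}, the right side of \eqref{use} is therefore at most $2\ip\bS{\bX-\bZ-\bB}$.

For the left side, \eqref{lift} gives $\|\pi(\bB)\|\le\|\bB\|$ and $\ip X{X^*}\le\ip\bZ\bX$. Since $\|X\|=\|\bZ\|$ by Proposition~\ref{first}, we get $\|X-X^*\|\ge\|\bZ-\bX\|$. This proves \eqref{basic}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The function $h$ also satisfies \eqref{rip} with bounds $1\pm\delta$, and $\delta<r/(r+k)$ means $\rho>\chi$. Let $G^*$ attain the minimum in the statement, and call that minimum $\varepsilon$. For $Y$ as in the preceding proof, $\rank(Y-X^*)\le r+k$. The first inequality of Lemma~\ref{lsec}, applied with $\delta_0$, gives
\[
\ip{\nabla h(X)+\lambda G^*}{Y-X^*}\ge\ip{X-X^*}{Y-X^*}-\big(\delta_0\|X-X^*\|+\sqrt{r+k}\,\varepsilon\big)\|Y-X^*\|.
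\]
If the claimed bound fails, the expression in parentheses is at most $\delta\|X-X^*\|$, and so \eqref{use} holds. The preceding proof used the optimality of $X^*$ only through \eqref{use}. It therefore gives $X=X^*$, a contradiction.
\end{proof}

\begin{remark}
The same argument improves the positive semidefinite threshold of \cite{Z24}. Let $h$ satisfy \eqref{rip} on symmetric matrices, and let $\bX$, of rank at most $k$, minimize $h$ over the positive semidefinite cone. Consider a second-order stationary point $U$ of $h(UU^\top)+\frac c2\varphi(U^\top U)$, and put $\bZ=UU^\top$ and $\bS=-\nabla h(\bZ)$. The gradient equation is \eqref{foc}. The direction $uq^\top$ changes the objective by at most $t^2(-\theta+Lz_r+\beta(\nu-z_r))+o(t^2)$, which gives \eqref{soc}. Lemma~\ref{lsec} and $\ip{\nabla h(\bX)}{\bZ+\bB-\bX}\ge0$ give \eqref{basic}. Hence $UU^\top=\bX$ whenever $r/k>(\kappa-1)/2$.
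\end{remark}

We turn to the negative parts of Theorem~\ref{thm1}, where necessarily $\delta>0$. Put $N=r+k$, $J=J_N$ and
\[
h_0(X):=\frac L2\|X-J\|^2-\lambda\ip JX.
\]
The next lemma modifies $h_0$ away from a given point so that the minimizer of $f$ has rank $k$.
\begin{lemma}\label{plant}
Let $X_0\in\R^{m\times n}$. Let $P$ be an orthogonal projector of order $N$ and rank $k$, and put $X^*=P/(1-\delta)$. Suppose that
\begin{equation}\label{pc}
2\delta\ip{J-X^*}{X_0}>k(1+\delta)(\rho-\vartheta).
\end{equation}
Then $X_0\ne X^*$, and there is $h\in\fS(L,\mu,k)$ that equals $h_0$ near $X_0$ and for which $X^*$ is the unique minimizer of $f$.
\end{lemma}
\begin{proof}
Let $\psi_0=(\frac12\|\cdot\|^2-h_0)/\delta$, whose Hessian is $-I$. Let $\psi_1$ be the affine function with gradient $(X^*+\lambda J)/\delta$ for which the left side of \eqref{wells} vanishes at $(Y,Y')=(X_0,X^*)$. At this pair, the right side of \eqref{wells}, multiplied by $4\delta^2$, equals
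\[
\delta^2\|X^*-X_0\|^2-\|X^*+\delta X_0-(1+\delta)J\|^2=(1+\delta)\Big[2\delta\ip{J-X^*}{X_0}-(1+\delta)N+\frac k{1-\delta}\Big].
\]
By \eqref{norm}, $(1+\delta)N-k/(1-\delta)=k(1+\delta)(\rho-\vartheta)$. So this quantity is positive by \eqref{pc}, and in particular $X_0\ne X^*$.

By continuity, Lemma~\ref{lext} applies with $E_0=\{X_0\}$, $E_1=\{X^*\}$ and small $\epsilon$. The function $h=\frac12\|\cdot\|^2-\delta\psi$ has Hessian between $\mu I$ and $LI$, equals $h_0$ near $X_0$, and satisfies $\nabla h(X^*)=-\lambda J$. Since $J\in\partial\|X^*\|_*$ and $f$ is strongly convex, $X^*$ is its unique minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(ii) and (iii)]
Let $(U_0,V_0)$ be a global minimizer of $h_0(UV^\top)+R(U,V)$, where in part (ii) $R$ is the sum of the two regularization terms of $\hF$. It exists because $h_0$ is bounded below and $R$ is coercive. Put $X_0=U_0V_0^\top$ and $T=\ip J{X_0}$. It suffices to find $P$ satisfying \eqref{pc}, since $(U_0,V_0)$ remains a local minimizer when $h_0$ is replaced by the function $h$ of Lemma~\ref{plant}.

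The leading $N\times N$ block of $X_0$ has rank at most $N-k$. Let $P_0$ be the projector onto a $k$-dimensional subspace of its kernel, so that $\ip{P_0}{X_0}=0$.

In part (iii) we have $\rho<\vartheta$, so it is enough to have $\ip{J-X^*}{X_0}\ge0$. If $T\ge0$, take $P=P_0$. If $T<0$, let $P$ be the coordinate projector onto the $k$ smallest diagonal entries of the block. Then $\ip{X^*}{X_0}\le kT/(N(1-\delta))\le T$, because $\rho<\vartheta$ implies $N(1-\delta)\le N\beta<k$.

In part (ii), Proposition~\ref{first} and comparison with balanced factorizations show that $X_0$ minimizes, over matrices of rank at most $r$, the function
\[
h_0(X)+\lambda\|X\|_*+\frac\beta2\varphi(X)=\Big[\frac{L-\beta}2\|X\|^2+\frac\beta2\Phi(X)-L\|X\|_*\Big]+(L+\lambda)\big(\|X\|_*-\ip JX\big)+\frac{LN}2.
\]
The second term is nonnegative, and it can be made zero for any prescribed singular values. Hence $T=\|X_0\|_*$. By Lemma~\ref{lphi}(iv), the bracket is a symmetric, strictly convex function of the $r$ nonnegative singular values, so at $X_0$ they all equal some $\xi$. For such a spectrum, $\nu=\rho\xi$ and $\varphi=r(\rho-1)\xi^2$. Minimizing over $\xi$ and using $\rho<\chi$ gives
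\[
\xi=\frac L{L+\beta(\rho-1)}=\frac1{\delta+(1-\delta)\rho}>\frac1{2\delta}.
\]
With $P=P_0$, the left side of \eqref{pc} is $2\delta r\xi>r$. The right side equals $r+\delta k(\rho-\chi)<r$. Thus \eqref{pc} holds.
\end{proof}

\section{Generalization to arbitrary rank-$r$ methods}\label{s5}
Theorem~\ref{thm1}(iii) limits what a benign landscape can achieve. An algorithm with memory can do better. Under the assumptions of Theorem~\ref{thm2}(i), and in the normalization \eqref{norm}, put
\[
\Gamma_0:=\max\Big\{1,\frac\vartheta{1-3\gamma}\Big\},\qquad b:=\frac1{1+(1-2\gamma)\Gamma_0}.
\]
Starting from $Z_0=0$, we iterate
\begin{equation}\label{alg}
\begin{aligned}
X_t&=\text{a best approximation of $Z_t$ of rank at most $r$},\\
Z_{t+1}&=\operatorname*{argmin}_Z\Big\{\ip{\nabla h(X_t)-bX_t}Z+\lambda\|Z\|_*+\frac b2\Phi(Z)+\frac1{2\gamma}\|Z-Z_t\|^2\Big\}.
\end{aligned}
\end{equation}
The second step needs one singular value decomposition. The singular values are soft-thresholded and then passed through the proximal map of the squared $k$-support norm, which is computed by sorting \cite{MPS}.

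\begin{proof}[Proof of Theorem~\ref{thm2}(i)]
Since $\vartheta\le\kappa/4$ and $\gamma\le1/6$, we have $1\le\Gamma_0\le\min\{\Gamma(r/k),\kappa\}$. Moreover,
\begin{equation}\label{par}
b\ge\frac1{2\Gamma_0},\qquad\beta-b\ge\frac1{1+(1-3\gamma)\Gamma_0}-b\ge\frac\gamma{4\Gamma_0}.
\end{equation}
Write $X,Z,Z^+$ for $X_t,Z_t,Z_{t+1}$, and define $\mathcal E(Z):=\|Z-X^*\|^2+\gamma b\,\varphi(Z)$. By the optimality conditions for $Z^+$ and $X^*$, there are $G^+\in\partial\|Z^+\|_*$, $G^*\in\partial\|X^*\|_*$ and $\Xi\in\frac12\partial\Phi(Z^+)$ such that
\[
(Z-Z^+)/\gamma=\big(\nabla h(X)-\nabla h(X^*)\big)+\lambda(G^+-G^*)+b(\Xi-X).
\]
Take the inner product with $2(Z^+-X^*)$. The first term on the right is bounded below by Lemma~\ref{lsec}, and the second is nonnegative by monotonicity. For the third, convexity of $\Phi$ and $\Phi(X^*)=\|X^*\|^2$ give
\[
2\ip{\Xi-X}{Z^+-X^*}\ge\varphi(Z^+)+\|Z^+-X\|^2-\|X-X^*\|^2.
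\]
Adding the three bounds and rearranging, with $a:=\gamma(1-b)\le\gamma$, we obtain
\[
\mathcal E(Z^+)+\gamma(\beta-b)\|X-X^*\|^2\le\|Z-X^*\|^2+a\|Z^+-X\|^2-\|Z^+-Z\|^2.
\]
Lemma~\ref{lphi}(iii) gives $\|Z-X\|^2\le\varphi(Z)/\Gamma_0$. Since $1-b=(1-2\gamma)\Gamma_0b$, it follows that
\[
a\|Z^+-X\|^2-\|Z^+-Z\|^2\le\frac a{1-a}\|Z-X\|^2\le\frac{\gamma(1-2\gamma)}{1-\gamma}\,b\,\varphi(Z)\le\gamma(1-\gamma)\,b\,\varphi(Z).
\]
Together with \eqref{par}, this yields
\[
\mathcal E(Z^+)\le\mathcal E(Z)-\frac{\gamma^2}{4\Gamma_0}\|X-X^*\|^2-\gamma^2b\,\varphi(Z).
\]
On the other hand, $\mathcal E(Z)\le2\|X-X^*\|^2+(2/\Gamma_0+\gamma b)\varphi(Z)\le2\|X-X^*\|^2+5b\,\varphi(Z)$. Therefore
\[
\mathcal E(Z^+)\le\Big(1-\frac{\gamma^2}{8\Gamma_0}\Big)\mathcal E(Z)\le\Big(1-\frac{\gamma^2}{8\kappa}\Big)\mathcal E(Z).
\]
Finally, $\mathcal E(0)=\|X^*\|^2$, and $\|X_t-X^*\|\le2\|Z_t-X^*\|$ because $\rank(X^*)\le r$.
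\end{proof}

The inequality $\varphi(Z)\ge\Gamma(r/k)\|Z-X\|^2$ is asymptotically tight when $Z$ is a multiple of a suitable $J_N$. The lower bound hides the solution around such a matrix.

\begin{proof}[Proof of Theorem~\ref{thm2}(ii)]
\emph{Step 1: the hidden solution.} The infimum of $q(q-1)/(q-\rho)$ over $q\in(\rho,2\rho)$ is $\Gamma(\rho)$. It is approached as $q\to\rho+\sqrt{\rho(\rho-1)}$. Since $\vartheta>\Gamma(\rho)$, we can fix $q\in(\rho,2\rho)$ and $d>0$ with
\[
\frac1\vartheta<d^2<\frac{q-\rho}{q(q-1)}.
\]
Let $N=\lceil qk\rceil$, which is at most $m$ for large $k$. For an orthogonal projector $P$ of order $N$ and rank $k$, put
\[
\omega=\sqrt{k(1-k/N)},\qquad X^*=\frac P\omega,\qquad C=\frac k{N\omega}J_N,\qquad v=X^*-C.
\]
Then $\|v\|=1$ and $\|X^*\|^2=N/(N-k)\le q/(q-1)$. By the Eckart-Young theorem, for large $k$,
\begin{equation}\label{far}
\rank(X)\le r\quad\Longrightarrow\quad\|X-C\|^2\ge\frac{k(N-r)}{N(N-k)}\ge d^2.
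\end{equation}

\emph{Step 2: the loss.} For $\epsilon\in(0,1/2]$, let
\[
E_0=\{Y:\|Y\|\ge d,\ |\ip Yv|\le\epsilon\|Y\|\},\qquad E_1=\{v\},\qquad\psi_0=0,\qquad\psi_1(Y)=\frac{\ip vY-1/2}\delta.
\]
Let $Y$ and $Y'$ be within distance $\epsilon$ of $E_0$ and $E_1$, respectively. Then $\|Y\|\ge d-\epsilon$, $|\ip Yv|\le\epsilon(\|Y\|+2)$ and $|\ip{Y'}v-1|\le\epsilon$. The left side of \eqref{wells} is
\[
\frac{|\ip v{Y'}-1+\ip vY|}{2\delta}\le\frac{\epsilon(\|Y\|+3)}{2\delta}.
\]
Since $\delta^{-2}=1+1/\vartheta$, the right side is
\[
\tfrac14\big(\|Y'-Y\|^2-\delta^{-2}\big)\ge\tfrac14\big(\|Y\|^2-1/\vartheta-\epsilon(4\|Y\|+6)\big).
\]
As $d^2>1/\vartheta$, \eqref{wells} holds for some $\epsilon$ depending only on $d$ and $\delta$. Fix this $\epsilon$, let $\psi$ be given by Lemma~\ref{lext}, and define
\[
\bar h(X):=\tfrac12\|X-C\|^2-\lambda\ip{J_N}X,\qquad h_P(X):=\bar h(X)-\delta\psi(X-C).
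\]
The Hessian of $h_P$ lies between $\mu I$ and $LI$, and $-\nabla h_P(X^*)=\lambda J_N\in\lambda\partial\|X^*\|_*$. Hence $h_P\in\fS(L,\mu,k)$, with minimizer $X^*$. The function $\bar h$ does not depend on $P$. By \eqref{far}, $h_P=\bar h$ near every $X$ of rank at most $r$ that satisfies
\begin{equation}\label{blind}
|\ip{X-C}v|\le\epsilon\|X-C\|.
\end{equation}

\emph{Step 3: concentration.} Take $P$ uniformly at random. Then $v=Qv_0Q^\top$, where $Q$ is Haar distributed on $SO(N)$ and $v_0$ is a fixed traceless symmetric matrix with $\|v_0\|_2\le1/\omega$. For fixed $Y$, the function $Q\mapsto\ip Y{Qv_0Q^\top}$ has mean zero and is Lipschitz with constant $2\|Y\|/\omega$ in the Frobenius norm.

An $\ell$-Lipschitz function on $SO(N)$ deviates from its mean by more than $s$ with probability at most $2\exp(-c_0(N-2)s^2/\ell^2)$, where $c_0>0$ is an absolute constant \cite[Theorem 5.17]{Meckes}. Since $\omega^2\ge k(1-1/q)$, any fixed $X$ violates \eqref{blind} with probability at most $2\exp(-c_1k^2)$ for large $k$. Here $c_1>0$ depends only on $\rho$ and $\kappa$.

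Fix the random seed of a method that makes at most $T$ queries, and run it on $\bar h$. Its queries and its output $\widehat X$ do not depend on $P$. With probability at least $1-2(T+1)\exp(-c_1k^2)$, all of them satisfy \eqref{blind}. On this event the run on $h_P$ is identical, by induction on the queries, and
\[
\|\widehat X-X^*\|^2=\|(\widehat X-C)-v\|^2\ge1-\epsilon^2\ge\frac{3(q-1)}{4q}\|X^*\|^2.
\]
If $T\le\exp(c_1k^2/2)$ and $k$ is large, the event has probability at least $1/2$. Averaging over the seed, there is one $P$ for which this error bound holds with probability at least $1/2$. The theorem follows with $\eta=\min\{c_1/2,\sqrt{3(q-1)/(4q)}\}$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lphi}}\label{app}
(i) For $i<k$ we have $\sum_{l>i}z_l\ge(k-i)z_k$, so $\nu\ge z_k$. The derivative in $x$ of the objective in \eqref{phi} is $2g(x)$, where
\[
g(x)=\sum_i\min\{z_i,x\}-kx=\min_{0\le i\le d}\Big\{(i-k)x+\sum_{l>i}z_l\Big\}.
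\]
The terms with $i\ge k$ are nonnegative. Hence $g\ge0$ on $[0,\nu]$ and $g<0$ on $(\nu,\infty)$. Thus $g(\nu)=0$, and $\nu$ is the largest maximizer. If $z_{k+1}>0$, then $g>0$ on $(0,\nu)$, so the maximizer is unique. If $z_{k+1}=0$, the index $i=k-1$ gives $\nu=z_k$. The index $i=k$ then gives $g=0$ on $[0,\nu]$, so $\varphi(z)=0$.

(ii) Put $p_i=\min\{z_i,\nu\}$. Since $\sum_ip_i=k\nu$,
\[
\varphi(z)=\sum_i(2\nu p_i-p_i^2)-k\nu^2=\sum_ip_i(\nu-p_i)=\sum_iz_i(\nu-z_i)_+.
\]
The second identity follows by summing $z_i^2+z_i(\nu-z_i)_+=\nu p_i+(z_i^2-\nu^2)_+$.

(iii) We may assume $z_{k+1}>0$ and, by homogeneity, $\nu=1$. Then $p_i=z_i$ for $i\ge k$. For $k\le j<d$, put $p=z_{j+1}$ and $s=\sum_{i>j}z_i$. We have $\sum_{i\le j}(1-p_i)=j-k+s$, and so
\[
\varphi(z)=\sum_ip_i(1-p_i)\ge p\,(j-k+s)+(1-p)s=(j-k)p+s.
\]
The case $j=k$ is the first claim. For the second, we may assume $r<d$ and $z_{r+1}>0$, and we take $j=r$. Then $\sum_{i>r}z_i^2\le ps$ and $s+rp\le k$. By the Cauchy-Schwarz inequality,
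\[
\frac{\varphi(z)}{\sum_{i>r}z_i^2}\ge\frac{r-k}s+\frac r{rp}\ge\frac{(\sqrt{r-k}+\sqrt r)^2}{s+rp}\ge\Gamma(r/k).
\]

(iv) By \eqref{phi}, $\Phi(Z)=\max_{x\ge0}\{\sum_i\phi_x(\sigma_i(Z))-kx^2\}$, where $\phi_x(t)=2x|t|+(|t|-x)_+^2$. Each $\phi_x$ is even and convex, so $Z\mapsto\sum_i\phi_x(\sigma_i(Z))$ is convex \cite{Lewis}. A pointwise maximum of convex functions is convex.\qed

\end{document}
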